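\documentclass[prl,twocolumn,superscriptaddress]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\Vnet}{V_{\rm net}}
\newcommand{\gammamax}{\gamma_{\rm max}}
\newcommand{\etal}{\textit{et al.}}
\newcommand{\Req}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{On the minimal volume of supply networks with limited speed and power}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an arbitrary demand supplied from one source under a speed limit, we determine the least possible sum of network volume and viscous power, up to a factor depending only on dimension. We do not assume that the network is a tree, or even that it is made of tubes. The answer adds to the volume of a star network a box-counting term that chooses locally between branching and flooding. We derive consequences for blood and river networks. At fixed pressure, the metabolic exponent $2/3$ is attainable, but its allometric counterpart $1-\gammamax$ fails for sufficiently elongated bodies.
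\end{abstract}

\maketitle

Arteries, leaf veins, and rivers all connect one point to a demand spread over a region. Many do so through trees of ever finer channels, but others contain loops, sinuses, or lakes, and many invertebrates simply bathe their organs in blood. A physical limit on supply should apply to all of these designs.

We take up two questions:
\textbf{(1)} How little fluid can serve a given demand, over all geometries, when both speed and pumping power are limited?
\textbf{(2)} What limits follow for regions that grow allometrically?

Our starting point is the work of Dodds~\cite{dodds2010}, which builds on that of Banavar~\etal~\cite{banavar1999}. Dodds considered $d$-dimensional regions of volume $V$ in $D$ dimensions, with sides $L_i\propto V^{\gamma_i}$ and sink density $\rho_0(1+|x|)^{-\zeta}$. Joining each sink directly to the source by a `virtual vessel' with taper exponent $\epsilon$, he obtained
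\begin{equation}
\label{eq:dodds}
\min\Vnet\sim\rho_0V^{1+\gammamax(1-2\epsilon-\zeta)}.
\end{equation}
His applications use $\epsilon=\zeta=0$, and give a metabolic exponent of $2/3$ for isometric bodies. The argument leaves open whether this can be attained, because it ignores viscosity and the overlap of vessels. The star itself falls short. A Poiseuille tube of length $L$ carrying flux $q$ at viscosity $\mu$ and pressure drop $\Delta p$ has cross-section $(8\pi\mu qL/\Delta p)^{1/2}$, so a body of volume $L^3$ holds only $O(V^{1/2})$ such tubes.

Other theories let speed grow with size~\cite{banavar2010}, or include impedance by presupposing a hierarchy of tubes~\cite{west1997,dodds2001,savage2008,zhao2022,marchesi2026} (see~\cite{ilker2026} for a review). Logarithmic corrections are known within Murray's hierarchy~\cite{murray1926,savage2008,zhao2022}, and Poiseuille trees cannot reach every point of a volume at finite power~\cite{bernot2006}. Closest to us mathematically are Oudet and Santambrogio~\cite{oudet2011} and Monteil~\cite{monteil2017}, who studied vector fields with cost $\int|u|^\beta+|\nabla u|^2$ for $0<\beta<1$. Fluid volume is the critical endpoint $\beta=0$, which they exclude. Our construction follows Monteil's in outline: stop Xia's dyadic tree~\cite{xia2003} at a suitable level, thicken it, and correct it locally. To our knowledge, no earlier estimate is two-sided for arbitrary demands and geometries, with or without a speed limit.

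We work in $\mathbb{R}^D$ with $D\ge2$. The demand is a bounded density $\sigma\ge0$, positive almost everywhere on its compact support, with total $Q>0$. The source is the ball $B_0=B(0,b)$, and $\sigma=0$ on $B(0,2b)$. Put $f=Q\mathbf 1_{B_0}/|B_0|-\sigma$. A \emph{flow} is a compactly supported velocity field $u\in H^1(\mathbb{R}^D;\mathbb{R}^D)$ with
\begin{equation}
\nabla\cdot u=f,\qquad |u|\le U .
\end{equation}
The network is whatever set $F=\{u\ne0\}$ the flow occupies, and $\Vnet=|F|$. Square integrability of $\nabla u$ over all space encodes no slip at the walls. We take the power to be $\mu\int|\nabla u|^2$, which is the viscous dissipation up to a factor of two. Following Murray~\cite{murray1926}, we combine volume and power in the cost
\begin{equation}
E=\Vnet+G^{-2}\int|\nabla u|^2 ,
\end{equation}
where the shear rate $G$ sets the price of power. We write $\lesssim$ and $\asymp$ for relations that hold up to factors depending only on $D$.

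A \emph{cell} is a dyadic cube $C$ whose center $x_C$ and diameter $l_C$ satisfy $|x_C|\ge12\,l_C$. Dyadic subcubes of cells are cells. The maximal cells, or \emph{roots}, tile $\mathbb{R}^D\setminus\{0\}$ and have $|x_C|<25\,l_C$. A cell is \emph{occupied} if $q_C=\int_C\sigma>0$. In that case it contains a point $x$ with $|x|\ge2b$, so $B(x_C,2l_C)\subset B(x,|x|/2)$ misses the source.

A \emph{plan} is a finite set of disjoint occupied cells, called \emph{pools}, that contain all the demand. Its \emph{tree} consists of all cells that contain a pool, the pools included. With $\alpha=1-1/D$, define
\begin{equation}
\label{eq:psi}
\Psi=\inf_{\rm plans}\Big[\sum_{\rm pools}|C|+\sum_{\rm tree}l_C\,(q_C/G)^{\alpha}\Big].
\end{equation}
The first sum is the price of flooding the pools. The second is the volume of tubes of radius $(q_C/G)^{1/D}$ that feed them. We also need
\begin{gather*}
S=\int|x|\,\sigma,\qquad E_0=|B_0|+G^{-2}\int f^2,\\
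U_0=\sup_x\int|f(y)|\,|x-y|^{1-D}\,dy .
\end{gather*}
Here $S/U$ is the volume of Dodds's untapered star, and $E_0$ is a cost local to the source and sinks. Up to a constant, $U_0$ bounds the speed of the potential flow obtained by flooding all of space.

\medskip\noindent
\textbf{Theorem.} \textit{Every flow satisfies $\Vnet\ge S/(2U)$ and $E\gtrsim E_0+S/U+\Psi$. Conversely, there is a constant $K$ depending only on $D$ such that, whenever $KU_0\le U\le\infty$,}
\begin{equation}
\label{eq:main}
\inf_{\rm flows}E\;\asymp\;E_0+\frac SU+\Psi .
\end{equation}

\noindent
We prove the two bounds in turn, and then specialize. In the proofs we divide $u$, $\sigma$, and $U$ by $G$, so that $G=1$. We then have $Q\le|B_0|+Q^2/|B_0|\le E_0$.

\textbf{Lower bound:}
Integration by parts gives
\begin{equation}
\label{eq:star}
U\Vnet\ge\int u\cdot\frac{x}{|x|}=-\int|x|f\ge S-Qb\ge \frac S2 .
\end{equation}
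Since $\nabla u=0$ almost everywhere outside $F$, the set $F$ contains the source and the support of $\sigma$, up to null sets. Together with $f^2\le D|\nabla u|^2$, this gives $E_0\lesssim E$. It remains to extract from $u$ a plan that costs $\lesssim E$.

Call an open ball \emph{drowned} if $F$ fills more than a fraction $2^{-D-2}$ of it. Let $A$ be the union of all drowned balls and of an open neighborhood of $\operatorname{supp}\sigma$ with volume at most $2|F|$. Vitali's covering lemma gives $|A|\lesssim|F|$.

Call an occupied cell \emph{exposed} if $B(x_C,2l_C)\not\subset A$. There are finitely many exposed cells, because $\operatorname{supp}\sigma$ is a compact subset of $A$. Take as pools the maximal occupied cells that are not exposed. They lie in $A$, and Young's inequality gives
\begin{equation}
\label{eq:young}
l_Cq_C^\alpha\le l_C^D+q_C ,
\end{equation}
so they contribute $\lesssim|A|+Q\lesssim E$ to both sums in \Req{eq:psi}. All other tree cells are exposed. We must therefore show that
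\[
X=\sum_{\rm exposed}l_Cq_C^\alpha\lesssim E .
\]

The idea is that fluxes of different sizes are paid for by fluid moving at different speeds, so that their costs add. Let $e=\mathbf 1_F+|\nabla u|^2$, so that $\int e=E$ and $|\nabla u|\le e$. Let $\omega(\xi)=\min\{\xi,\xi^{-1/(D-1)}\}$, with $\omega(0)=0$. The sum of $\omega(\xi/t)$ over $t\in2^{\mathbb Z}$ is bounded uniformly in $\xi$. We claim that for every exposed cell and every $t>0$ with $t^D\le q_C$,
\begin{equation}
\label{eq:shell}
l_C\,t^{D-1}\lesssim\int_{B(x_C,2l_C)}e\;\omega(|u|/t).
\end{equation}

The ball in \Req{eq:shell} is not drowned. Hence, for at least half of the radii in $(l_C,2l_C)$, the set $F$ covers at most half of the sphere $\Sigma$ of that radius about $x_C$. For almost every such radius, $u$ is in $H^1(\Sigma)$ and the net inflow through $\Sigma$ is at least $q_C$. Thus $\xi=|u|/t$ has $\int_\Sigma\xi\ge t^{D-1}$. It suffices to show that $\int_\Sigma e\,\omega(\xi)\gtrsim t^{D-1}$ and integrate over radii.

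If the set $\{\xi\le2\}$ carries half of $\int_\Sigma\xi$, this is immediate, since there $e\,\omega(\xi)\ge\xi/4$. Suppose instead that $\{\xi>2\}$ carries half. For $D=2$, $\xi$ runs from $0$ to $2$ along the circle, so $\int_{\Sigma\cap\{1<\xi<2\}}|\nabla u|\ge t$, which is enough. For $D\ge3$, put $\kappa=(D-2)/(D-1)$ and $\psi=(\xi^\kappa-1)_+$. This function vanishes on at least half of $\Sigma$, so the Sobolev inequality on the sphere gives
\[
t^{D-2}\lesssim\Big(\int_\Sigma\psi^{1/\kappa}\Big)^{\kappa}\lesssim\int_\Sigma|\nabla\psi|\le\frac1t\int_\Sigma\omega(\xi)\,|\nabla u| .
\]
This proves \Req{eq:shell}.

To sum over cells we use a doubling argument, a standard device of harmonic analysis~\cite{tolsa2014}. Let $C^*=B(x_C,5l_C)$. Call an exposed cell \emph{good} if $\int_{C^*}\sigma\le\Lambda q_C$, and \emph{bad} otherwise. For a bad cell, subadditivity gives
\[
l_Cq_C^\alpha\le2\Lambda^{-\alpha}\sum_{C'}l_{C'}q_{C'}^\alpha ,
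\]
where $C'$ runs over the occupied dyadic cubes of diameter $l_C/2$ that meet $C^*$. These are cells, since $|x_{C'}|\ge6l_C$, and each arises from boundedly many $C$.

The exposed $C'$ contribute $\lesssim X$ in total. If $C'$ is not exposed, each of its points is at a distance between $l_{C'}$ and $15\,l_{C'}$ from the complement of $A$. Such cells therefore lie in $A$ with bounded overlap, and by \Req{eq:young} they contribute $\lesssim|A|+Q$. The bad part of $X$ is thus $\lesssim\Lambda^{-\alpha}(X+E)$. We fix $\Lambda$, depending only on $D$, so that it is at most $(X+E)/2$.

Now sort the good cells into classes $t\in2^{\mathbb Z}$ according to $t^D\le q_C<(2t)^D$. Within one class, select cells $C_j$ greedily, largest first, keeping the balls $B(x_{C_j},2l_{C_j})$ disjoint. Every cell of the class then lies in some $C_j^*$ and is no larger than that $C_j$. Since $C_j$ is good, $C_j^*$ contains at most $2^D\Lambda$ cells of the class of each size. Hence, by \Req{eq:shell},
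\[
\sum_{\text{class }t}l_Cq_C^\alpha\lesssim t^{D-1}\sum_jl_{C_j}\lesssim\int e\;\omega(|u|/t).
\]
Summing over $t$ shows that the good part of $X$ is $\lesssim E$. As $X$ is finite, $X\lesssim E$, and the lower bound is proved.

\textbf{Upper bound:}
Fix a plan, and let $\Psi'$ be the bracket in \Req{eq:psi}. First turn every maximal tree cell with $q_C>l_C^D$ into a pool, discarding the cells inside it. This adds at most $Q$ to $\Psi'$. Each tree cell other than a pool now has $q_C\le l_Cq_C^\alpha$, so $\sum_{\rm tree}q_C\le\Psi'+Q$.

Join the center of each tree cell to that of its parent, or to the origin if it is a root. This gives a segment $I_C$ of length $\lesssim l_C$, directed toward $x_C$ by a unit vector $\tau_C$. Let $\nu$ be the sum over the tree of $q_C$ times length measure on $I_C$. Diameters halve in each generation, so
\[
\nu(\mathbb{R}^D)\lesssim\sum_{\rm roots}l_Cq_C\lesssim S .
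\]

Thickened segments may overlap, and their speeds would then add. We therefore let the total traffic nearby determine their thickness. Put $U_1=U/K_1$, with $K_1$ chosen below. Call an open ball $B$ of radius $r$ \emph{congested} if
\[
\nu(B)\ge r^D\min\{r,U_1\}.
\]
Let $O$ be the union of all congested balls, the ball $B(0,2b)$, and the balls $B(x_C,l_C)$ around the pools. This set is open and bounded. It contains every segment, because small balls centered on a segment are congested.

To estimate $|O|$, note that a congested ball is of one of three kinds.
(i) If $r\ge U_1$, then $r^D\le\nu(B)/U_1$.
(ii) If $r<U_1$ and all segments meeting $B$ have $q_C\le r^D$, then
\[
r^D\le\nu(B)/r\le\sum_Cq_C^\alpha\,|I_C\cap B| .
\]
(iii) Otherwise $B$ lies within distance $2q_C^{1/D}$ of some $I_C$, in a set of volume $\lesssim l_Cq_C^\alpha+q_C$.
Applying Vitali's lemma to the first two kinds, and summing over $C$ for the third, we find
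\begin{equation}
\label{eq:O}
|O|\lesssim E_0+S/U_1+\Psi' .
\end{equation}

Let $\delta(y)$ be the distance from $y$ to the complement of $O$. Fix a smooth probability density $\eta$ supported in the unit ball, and let $\eta_y$ be its copy rescaled to the ball $B(y,\delta(y)/2)$. In the manner of de Rham's smoothing of currents, we slide this blob along the tree:
\[
v(x)=\sum_{\rm tree}q_C\int_{I_C}\eta_y(x)\Big[\tau_C+\frac{\delta'(y)}{\delta(y)}(x-y)\Big]ds(y).
\]
Here $\delta'$ is the derivative of $\delta$ along the segment, so $|\delta'|\le1$. The $x$-divergence of the integrand equals $-d\eta_y(x)/ds$. Flux is conserved at each junction, and so
\[
\nabla\cdot v=Q\,\eta_0-\sum_{\rm pools}q_C\,\eta_{x_C}.
\]

The field $v$ is smooth and vanishes outside $O$. At $x\in O$, only points $y$ with $|x-y|<\delta(x)$ and $\delta(y)\asymp\delta(x)$ contribute. The ball $B(x,2\delta(x))$ is not contained in $O$, so it is not congested. It follows that
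\[
|v(x)|\lesssim\min\{\delta(x),U_1\},\qquad|\nabla v(x)|\lesssim1 .
\]
We choose $K_1$, depending only on $D$, so that $|v|\le U/2$.

To correct the divergence we use Bogovskii's theorem~\cite{bogovskii}: if $g\in L^2(B)$ has zero mean on a ball $B$, there is $w\in H_0^1(B;\mathbb{R}^D)$ with $\nabla\cdot w=g$,
\[
\|\nabla w\|_2\lesssim\|g\|_2,\qquad|w(x)|\lesssim\int\frac{|g(y)|\,dy}{|x-y|^{D-1}} .
\]

Call the source ball and the pools \emph{terminals}. They are disjoint, and each terminal $T$, with center $x_T$, lies in $B(x_T,\delta(x_T)/2)$ up to a null set. The missing divergence $f-\nabla\cdot v$ is the sum of the mean-zero functions $g_T=f\mathbf 1_T-(\int_Tf)\,\eta_{x_T}$.

Among the centers, choose a maximal set $\{z_j\}$ for which the balls $B(z_j,\delta_j/20)$ are disjoint, where $\delta_j=\delta(z_j)$. Each center then lies within $\delta_j/8$ of some $z_j$; assign it to one such $j$. The sum $g_j$ of the $g_T$ assigned to $j$ is supported in $B_j=B(z_j,3\delta_j/4)\subset O$. The $B_j$ have bounded overlap, because those containing a point $x$ have $\delta_j\asymp\delta(x)$ and disjoint cores.

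Let $m_j$ be the integral of $|f|$ over the terminals assigned to $j$. Their blobs have total density $\lesssim m_j/\delta_j^D$, and $m_j\lesssim U_0\delta_j^{D-1}$ by the definition of $U_0$. The Bogovskii field $w_j$ of $g_j$ on $B_j$ therefore satisfies $|w_j|\lesssim U_0$. The Cauchy--Schwarz inequality gives $\sum_j\|g_j\|_2^2\lesssim\int f^2$.

For $K$ large enough, $u=v+\sum_jw_j$ is thus a flow. It vanishes outside $O$ and has $\int|\nabla u|^2\lesssim|O|+\int f^2$. With \Req{eq:O}, this completes the proof of the theorem. \hfill$\square$

\textbf{Allometric regions:}
Let $\Omega$ be a $d$-dimensional box of volume $V$, centered on the source, with sides $L_1\ge\dots\ge L_d$. Place sinks on a lattice of spacing $\ell\le L_d$ in $\Omega$, omitting those that meet $B(0,2b)$. Each sink draws flux $q$ uniformly over a ball of radius $a\le\ell/4$. We take $a\le b\le L_1/100$, and the number of sinks $N\asymp V/\ell^d$ to be large. Then $Q=Nq$ and $S\asymp QL_1$.

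For $\ell\le r\lesssim L_1$, put $n(r)=\prod_j[\min\{r,L_j\}/\ell]$. There are $\lesssim N/n(r)$ occupied cells of diameter $r$, and each holds $\lesssim n(r)$ sinks. Any family of them holding a fixed fraction of the demand therefore has
\begin{equation}
\label{eq:scale}
\sum l_Cq_C^\alpha\asymp Q\,r\,[q\,n(r)]^{-1/D}.
\end{equation}
Scales below $\ell$ add a convergent geometric series. If $d<D$, the terms in \Req{eq:scale} grow geometrically, and their sum over scales is $\asymp Q^\alpha L_1$. The roots belong to every tree and already contribute this much. Taking pools of diameter $\asymp a$, we obtain
\begin{equation}
\label{eq:sheet}
\Psi\asymp Na^D+(Q/G)^\alpha L_1\qquad(d<D).
\end{equation}

If $d=D$, the terms stay at $\asymp Q^\alpha V^{1/D}$ for $\ell\le r\le L_D$ and grow geometrically afterward. Since $\log(V^{1/D}/L_D)\lesssim L_1/V^{1/D}$, their sum is $\asymp Q^\alpha(L_1+V^{1/D}\log N)$. The result is now
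\begin{multline}
\label{eq:bulk}
\Psi\asymp Na^D+(Q/G)^\alpha L_1\\
+\min\big\{V,\;(Q/G)^\alpha V^{1/D}\log N\big\}\qquad(d=D).
\end{multline}
For the upper estimate, take pools of diameter $\asymp a$. Alternatively, flood $\Omega$ with pools of diameter $\asymp L_D$, using roots where these are smaller.

For the lower estimate, the first two terms are forced by the sinks and the roots. Suppose the pools fill less than a small fixed fraction of $V$. Pools of diameter at least $\ell$ then hold only a small fraction of the demand. A fixed fraction must lie in smaller pools and at distance at least $L_1/4$ from the source. \Req{eq:scale} then applies to the tree at every scale from $\ell$ to $L_1/50$.

\Req{eq:bulk} contains a transition absent from tube models. Once $(Q/GV)^\alpha\log N\gtrsim1$, flooding the region is as cheap, up to a constant, as any branching network.

The same sum over scales gives the range of validity of \Req{eq:dodds}. With $\lambda=1-2\epsilon-\zeta$, $\epsilon<1/2$, and all $\gamma_j\ge0$, Dodds's star volume is comparable to $\rho_0\sum_r r^\lambda\prod_j\min\{r,L_j\}$, summed over dyadic $r\in[1,L_1]$. Apart from $\rho_0$ and logarithms, it grows as $V$ to the power
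\begin{equation}
\max_{0\le s\le\gammamax}\Big[\lambda s+\sum_j\min\{s,\gamma_j\}\Big].
\end{equation}
The bracket is concave in $s$. Its maximum therefore agrees with \Req{eq:dodds} exactly when $2\epsilon+\zeta\le1+k$, where $k$ counts the $\gamma_j$ equal to $\gammamax$. For faster decay an inner region dominates, and the true exponent is larger.

\textbf{Blood networks [$D$=$d$=3]:}
Let the blood volume be at most $\phi V$, with $\phi$ below a small absolute constant, and let the power be at most $Q\Delta p$. Put $H=\log N+L_1/V^{1/3}$. We claim that the greatest supply is
\begin{equation}
\label{eq:metab}
Q_{\rm max}\asymp\min\Big\{\frac{\phi UV}{L_1},\;\frac{\Delta p}{\mu}\,\frac{\phi^2V}{H^3}\Big\}.
\end{equation}
More precisely, every such flow has $Q$ at most a constant times the right side. A flow exists whenever $Q$ is at most $c$ times the right side, for a small absolute constant $c$, provided the sinks are not themselves the bottleneck:
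\[
Na^3\le c\phi V,\qquad q/a^2\le cU,\qquad\mu q/a^3\le c\Delta p .
\]

To see this, choose $G^2=Q\Delta p/(\mu\phi V)$. A flow within both budgets has $E\le2\phi V$. \Req{eq:star} gives the first limit. As $\phi$ is small, \Req{eq:bulk} excludes flooding and forces $(Q/G)^{2/3}V^{1/3}H\lesssim\phi V$, which is the second limit.

Conversely, take $b^3=c_1\phi V$ with $c_1$ small, and then take $c$ sufficiently small. Summing over the lattice gives $U_0\lesssim q/a^2+Q/V^{2/3}+Q/b^2$, so $KU_0\le U$. We also have $\int f^2\asymp Q^2/b^3+Qq/a^3$. Each term of \Req{eq:main} is then a small multiple of $\phi V$. Some flow therefore has $E\le\phi V$, and it meets both budgets.

Solving \Req{eq:metab} for the volume gives, under the same conditions, the replacement for \Req{eq:dodds}:
\begin{equation}
\min\Vnet\asymp\frac{QL_1}{U}+\Big(\frac{\mu QVH^3}{\Delta p}\Big)^{1/2}.
\end{equation}

Now hold $\phi$, $U$, $\Delta p$, $\mu$, $q$, and $a$ fixed, and take metabolic rate to be proportional to $Q$. For isometric bodies, the two limits in \Req{eq:metab} scale as $V^{2/3}$ and $V/(\log N)^3$. Viscosity binds when $L_1\lesssim\mu UH^3/(\phi\Delta p)$, and speed binds in larger bodies. The exponent $2/3$ is therefore attained, although the star reaches only $1/2$.

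For $\gammamax>1/3$ we have $H\asymp V^{\gammamax-1/3}$, and
\begin{equation}
Q_{\rm max}\propto V^{\min\{1-\gammamax,\;2-3\gammamax\}}.
\end{equation}
This holds as long as $\ell\le L_3$, which for rod-like bodies covers all $\gammamax<5/9$. The exponent $1-\gammamax$ of Ref.~\cite{dodds2010} thus survives only up to $\gammamax=1/2$. Beyond that point no arrangement of vessels achieves it.

The speed limit matters, since Banavar~\etal~\cite{banavar2010} obtain the exponent $3/4$ from $U\propto V^{1/12}$. For smooth steady Navier--Stokes flow, bounded pressure rules out such growth. With fluid density $\rho_f$, the head $\Pi=p+\rho_f|u|^2/2$ obeys
\[
(\mu/\rho_f)\nabla^2\Pi-u\cdot\nabla\Pi=\mu|\nabla\times u|^2\ge0
\]
away from the source and sinks, and so satisfies a maximum principle~\cite{gilbarg1978}. On the walls $\Pi=p$. If the pressure, and the head at the source and sinks, stay within $O(\Delta p)$ of the least pressure, then $|u|^2\lesssim\Delta p/\rho_f$ throughout the vessels. For pulsatile flow, $U$ remains an empirical input.

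\textbf{River networks [$D$=3 $>$ $d$=2]:}
Reversing $u$ turns supply into collection. Here $V$ is basin area, uniform rainfall gives $Q\propto V$, and $L_1\propto V^h$ with Hack exponent $h\ge1/2$. By Eqs.~(\ref{eq:main}) and~(\ref{eq:sheet}),
\begin{equation}
\label{eq:river}
\inf E\asymp E_0+Na^3+\frac{QL_1}{U}+\Big(\frac QG\Big)^{2/3}L_1 ,
\end{equation}
provided $U$ exceeds a constant times $q/a^2+(q/\ell^2)\log N+Q/b^2$, which bounds $U_0$.

The last two terms scale as $V^{1+h}$ and $V^{2/3+h}$, and both favor $h=1/2$. The first of them dominates large basins and is the $3/2$ law reported in Ref.~\cite{dodds2010}. Its lower bound, \Req{eq:star}, uses only conservation of water and the speed limit, so it also covers braided channels, lakes, and free surfaces. The second concerns closed laminar conduits. For isometric sheets at fixed $G$ in which speed is not limiting, it gives the exponent $7/6$.

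The theorem extends in two ways without new arguments. Its lower bound applies to time-periodic flows within a fixed set $F$, since averaging preserves the constraints and does not increase $\int|\nabla u|^2$. For power-law fluids, the squares in $E$ and $E_0$ may be replaced by any power in $(1,\infty)$, with $\Psi$ unchanged and constants depending on that power.

Three limitations remain. We have not determined the constants, so the crossover sizes are not numerical predictions. We do not confine vessels to $\Omega$, and confinement could raise the cost for very thin regions. Finally, our constructed flows respect the budgets on volume, speed, and power, but need not solve the momentum equation. When $U=\infty$ we may replace them by the Stokes flow in the same region, which dissipates no more. Whether \Req{eq:metab} is attained by Navier--Stokes solutions at large Reynolds number is open.

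\end{document}
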